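\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=6.25in,textheight=9.25in,centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,d}
\newcommand{\supp}{\operatorname{supp}}
\title[A short proof of cubic moment decay]{A short proof of cubic moment decay for eigenfunctions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 35P20, 58J50; Secondary 42B20}
\keywords{Laplace eigenfunctions, cubic moments, Gaussian curvature, trilinear oscillatory integrals}

\begin{document}
\begin{abstract}
Wang and Zhang proved that smoothly weighted cubic moments of
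$L^2$-normalized local eigenfunctions on a surface are bounded, tend to
zero if the Gaussian curvature is almost everywhere nonzero, and are
$O(\lambda^{-1/(6+2m)})$ if it vanishes to order at most $m$. We give a
shorter proof of all three statements. When the eigenfunctions are
expanded in plane waves on a small ball, the curvature appears in the
phase as an explicit cubic polynomial. The Cauchy--Schwarz inequality
then reduces the problem to H\"ormander's nondegenerate $L^2$ estimate,
and the Cotlar--Stein lemma sums over the balls. Neither Fermat points
nor estimates for operators with fold singularities are needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

According to Berry's random-wave model \cite{Berry}, the values of a real
high-frequency eigenfunction $e_\lambda$ on a closed negatively curved
surface should be distributed like a centered Gaussian variable. In
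particular, if $\|e_\lambda\|_2=1$, the cubic moment
$\int we_\lambda^3\dd V_g$ should tend to zero for each smooth weight $w$.
This fails on some flat tori, where three plane waves with the same
eigenvalue can have frequencies that add up to zero. Wang and Zhang
\cite{WZ} discovered that curvature of either sign destroys this resonance,
and they found the optimal rates of decay. The purpose of this paper is to
give a simpler proof of their theorem.

\subsection{Local cubic decay}
Throughout, $(M,g)$ is a smooth boundaryless Riemannian surface, $K$ is its
Gaussian curvature, and $d$ is its distance function.

\begin{theorem}[Wang--Zhang {\cite[Theorem~1.1]{WZ}}]\label{thm:main}
Fix an open set $U\Subset M$ and $w\in C_c^\infty(U)$. For $\lambda\ge1$,
consider smooth functions $u_1,u_2,u_3$ on $U$ with
$-\Delta_gu_j=\lambda^2u_j$ and $\|u_j\|_{L^2(U)}=1$, and put
\[
 \mathcal I=\int_Uw\,u_1u_2u_3\dd V_g.
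\]
Then, uniformly in $u_1,u_2,u_3$:

\textup{(i)} $|\mathcal I|\le C$.

\textup{(ii)} $\mathcal I\to0$ as $\lambda\to\infty$, provided that
$\{K=0\}\cap\{w\ne0\}$ has measure zero.

\textup{(iii)} $|\mathcal I|\le C\lambda^{-1/(6+2m)}$, provided that
$\sum_{j=0}^m|\nabla^jK|_g$ has a positive lower bound on $\supp w$.

\noindent The constants depend only on $g,U,w$ and $m$.
\end{theorem}

The choice $u_1=u_2=u_3=e_\lambda$ gives the cubic moment, and $U=M$ is
allowed when $M$ is closed. Wang and Zhang also show that the theorem is
sharp, and they extend the decay to complete hyperbolic surfaces with cusps.
We do not reprove those two results. The extension uses (iii) with $m=0$
and a constant controlled by $\|w\|_{C^2}$, which we recover in
Remark~\ref{rem:C2}.

\subsection{Relation to previous work}
Before \cite{WZ}, decay of cubic moments was known for Hecke eigenfunctions
on the modular surface, by Watson \cite{Watson} and Huang \cite{Huang}, and
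on the sphere, by B\"ocherer, Sarnak, and Schulze-Pillot \cite{BSS}.

The proof in \cite{WZ} applies stationary phase at the Fermat point of three
sources and computes a third derivative of the reduced phase from the
Riccati equation. A $TT^*$ argument, a partial Fourier transform, and another
use of stationary phase then lead to the two-sided fold theorem of Pan and
Sogge \cite{PanSogge}. To treat zeros of $K$, the oscillatory representation
is factored through intermediate points at each smaller scale. Our proof uses
none of this machinery. We do take the following from \cite{WZ}: the
reduction in Section~\ref{sec:sogge}, the $L^4$ bound in
Lemma~\ref{lem:L4} and its use for (i) and (ii), the formula
\eqref{eq:jacobi}, and the idea of an induction based on the level sets of
a derivative of $K$.

Our model is the trilinear form
\begin{equation}\label{eq:model}
 \iint e^{i\mu H(x_1,x_2)}f_1(x_1)f_2(x_2)f_3(x_1+x_2)\,a(x)\dd x,
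\end{equation}
which belongs to the class studied by Christ, Li, Tao, and Thiele
\cite{CLTT}. A $TT^*$ argument of Li \cite{Li}, made explicit by Xiao
\cite[Theorem~1.3]{Xiao}, bounds it by $C\mu^{-1/6}\prod\|f_j\|_2$ when
$\partial_1\partial_2(\partial_1-\partial_2)H\ne0$. Xiao also obtained the
exponent $1/(6+2m)$ when $H$ is analytic and this derivative vanishes to
order $m$. Lemma~\ref{lem:trilinear} adapts Li's argument to perturbations
of \eqref{eq:model}.

\subsection{Proof outline and organization}
Section~\ref{sec:local} recalls Sogge's representation and H\"ormander's
$L^2$ estimate. Apart from textbook tools, these are the only results we
quote. We also show there that summing over balls along a curve costs only
a constant. Section~\ref{sec:curvature} contains the main observation. On a
ball of radius $\rho$ where $|K|$ is close to $\kappa$, three resonant angular
sectors of width $\kappa\rho^2$ rescale to a small perturbation of
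\eqref{eq:model}, with $\mu=\lambda\kappa\rho^3$ and a fixed cubic $H$. The
ball therefore contributes
$\rho^{1/2}\mu^{-1/6}=(\lambda\kappa)^{-1/6}$, whatever its radius. An
induction like that in van der Corput's lemma completes the proof.

\subsection{Notation}
A family of functions is \emph{uniformly smooth} if it is bounded in every
$C^N$, and $O_\infty(t)$ stands for $t$ times such a function. Amplitudes are
uniformly smooth and supported in a fixed compact set. Phases are real and
uniformly smooth within a fixed distance of the support of the amplitude.
Implicit constants may depend on these bounds, but never on a frequency or a
scale, and $O(\lambda^{-N})$ is asserted for every $N$.

Balls $B(p,\rho)$ are Euclidean coordinate balls. We write
$\T=\R/2\pi\mathbb Z$, $\omega(\theta)=(\cos\theta,\sin\theta)$, and
$|\partial^jK|=\max_{|\alpha|=j}|\partial^\alpha K|$, and $\omega^\perp$ is
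the rotation of $\omega$ by $\pi/2$. We fix $\chi\in C_c^\infty((-2,2))$ with
$0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\section{Local integral estimates}\label{sec:local}

\subsection{Sogge's representation}\label{sec:sogge}
By interior elliptic estimates and a partition of unity, we may assume that
$\lambda$ is large and that $w$ is supported as close as we wish to a given
point $p_0$. Embed a neighborhood of $p_0$ isometrically in a closed surface,
and put $P=\sqrt{-\Delta}$ there. Take $\varrho\in\mathcal S(\R)$ with
$\varrho(0)=1$ and $\supp\widehat\varrho\subset(t_0,2t_0)$. If $t_0$ is
small, then by \cite[Lemma~5.1.3]{Sogge} the operator $\varrho(\lambda-P)$ has
kernel $\lambda^{1/2}e^{i\lambda d(x,y)}A(x,y)$, up to an error
$O(\lambda^{-N})$ from $L^2$ to $L^\infty$. Here $A$ is an amplitude
supported where $t_0<d(x,y)<2t_0$. The operator $\varrho(\lambda+P)$ is an
error of the same kind.

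Let $v_j$ be $u_j$ times a cutoff that equals one within distance $4t_0$ of
$p_0$. By finite propagation speed, $\cos(tP)v_j=\cos(t\lambda)u_j$ near
$p_0$ for $|t|\le2t_0$. Hence, near $p_0$,
\[
 [\varrho(\lambda-P)+\varrho(\lambda+P)]v_j
 =\frac1\pi\int\widehat\varrho(t)e^{it\lambda}\cos(tP)v_j\dd t
 =(1+\varrho(2\lambda))u_j.
\]
Now replace $g$ by $t_0^{-2}g$, which changes only the constants in the
theorem, and use normal coordinates at $p_0$. By fixing $t_0$ small, we make
$g$ as close as we wish to the Euclidean metric in $C^{10}(B(0,20))$.

Let $w$ be supported in a small ball $B_0=B(0,r_0)$, and cut $A$ into pieces
supported near small balls in the $y$ variable. Up to $O(\lambda^{-N})$,
$\mathcal I$ is then a finite sum of terms $\int w\,S_1v_1\,S_2v_2\,S_3v_3\dd x$,
where $\|v_j\|_2\lesssim1$ and
\[
 S_jv(x)=\lambda^{1/2}\int e^{i\lambda d(x,y)}A_j(x,y)v(y)\dd y.
\]
The amplitude $A_j$ includes the Riemannian densities. It is supported in
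$2B_0\times Y_j$, where $Y_j$ is a small ball and $\frac12<d<3$ on this
product.

We shall twice use the following elementary fact.
\begin{equation}\label{eq:resonance}
 \parbox{0.85\linewidth}{Three unit vectors whose sum has length $t$ can be
 moved by $O(t)$ to unit vectors with sum zero.}
\end{equation}
Indeed, any two of them have a sum of length $1+O(t)$, so they make an angle
$2\pi/3+O(t)$.

If $|\nabla_x\sum_jd(x,y_j)|\ge c$ on the supports, integration by parts in
$x$ shows that the term is $O_w(\lambda^{-N})$. For each remaining term,
\eqref{eq:resonance} provides unit vectors with $e_1+e_2+e_3=0$ such that
$(x-y)/|x-y|$ is as close as we wish to $e_j$ on $2B_0\times Y_j$. Comparing
with the mixed Hessian of $|x-y|$, we may assume that
\begin{equation}\label{eq:hessian}
 \bigl\|d(x,y)\,\partial_x\partial_yd(x,y)+e_j^\perp\otimes e_j^\perp\bigr\|
 \le\tfrac1{100}\qquad\text{on }2B_0\times Y_j.
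\end{equation}
Fix one such triple of operators. Our task is to estimate $\Lambda(w)$, where
\[
 \Lambda(b)=\sup_{\|v_j\|_2\le1}
 \left|\int b\,S_1v_1\,S_2v_2\,S_3v_3\dd x\right|,
 \qquad b\in C_c^\infty(B_0).
\]
For $p\in B_0$, a \emph{bump} on $B(p,\rho)$ is a function
$b\in C_c^\infty(B_0\cap B(p,\rho))$ with
$|\partial^\alpha b|\le C_\alpha\rho^{-|\alpha|}$ for all $\alpha$.

\subsection{H\"ormander's estimate and two consequences}
Let $\varphi(X,Y)$ be a phase, $a(X,Y)$ an amplitude, and $\nu\ge1$. Suppose
that at each point of $\supp a$ some $k\times k$ minor of
$\partial_X\partial_Y\varphi$ has absolute value at least $c>0$. Then
\begin{equation}\label{eq:hormander}
 \left\|\int e^{i\nu\varphi(X,Y)}a(X,Y)f(Y)\dd Y\right\|_{L^2(dX)}
 \lesssim\nu^{-k/2}\|f\|_2.
\end{equation}
For $X,Y\in\R^k$ this is H\"ormander's theorem \cite{Hormander},
\cite[Theorem~2.1.1]{Sogge}. The general case follows by localizing and
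freezing the other variables.

\begin{lemma}\label{lem:L4}
We have $\|S_jv\|_2\lesssim\|v\|_2$ and $\Lambda(b)\lesssim\|b\|_4$. In
particular, $\Lambda(b)\lesssim\rho^{1/2}$ for a bump on $B(p,\rho)$.
\end{lemma}
\begin{proof}
By \eqref{eq:hessian}, we can apply \eqref{eq:hormander} with $k=1$ to
$S_j$. For $i\ne j$ we can also apply it with $k=2$ to the phase
$d(x,y_i)+d(x,y_j)$ and the function $v_i\otimes v_j$. This gives
$\|S_iv_i\,S_jv_j\|_2\lesssim\|v_i\|_2\|v_j\|_2$. Finally, use H\"older's
inequality with the four factors $|b|$ and $|S_iv_i\,S_jv_j|^{1/2}$, $i<j$.
\end{proof}

The second consequence is the standard version of \eqref{eq:hormander} with
auxiliary variables; see \cite[Section~1]{GS}. We include a proof.

\begin{lemma}\label{lem:auxiliary}
Let $\Psi$ be a phase and $a$ an amplitude in
$(X,Y,\Theta)\in\R^n\times\R^n\times\R^{n'}$. Put
$D=\det\partial_{(X,\Theta)}\partial_{(Y,\Theta)}\Psi$. If
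$|\nabla_\Theta\Psi|+|D|\ge c>0$ on $\supp a$, then the operator with kernel
$\int e^{i\nu\Psi}a\dd\Theta$ has norm $O(\nu^{-(n+n')/2})$ on $L^2(\R^n)$.
\end{lemma}
\begin{proof}
The part $a\,\chi(4D/c)$ has a kernel of size $O(\nu^{-N})$, by integration
by parts in $\Theta$. So assume $|D|\ge c/4$ on $\supp a$. Take
$\gamma\in C_c^\infty(\R^{n'})$ with integral one. The pairing of the kernel
with $F(X)G(Y)$ equals
\[
 \iint e^{i\nu\Psi(X,Y,\alpha+\beta)}a(X,Y,\alpha+\beta)\gamma(\alpha)
 F(X)G(Y)\dd(X,\alpha)\dd(Y,\beta).
\]
The new amplitude has compact support, and the mixed Hessian between
$(X,\alpha)$ and $(Y,\beta)$ has determinant $D$. Apply \eqref{eq:hormander}
with $k=n+n'$.
\end{proof}

\subsection{Summation along a curve}
\begin{lemma}\label{lem:sum}
Let $r\ge\lambda^{-1/2}$, and let $b_\ell$ be bumps on balls $B(p_\ell,r)$ of
bounded overlap. Suppose that some unit vector $e$ satisfies
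\begin{equation}\label{eq:curve}
 |e\cdot(p_\ell-p_{\ell'})|\le\tfrac1{10}|p_\ell-p_{\ell'}|+Cr
 \qquad\text{for all }\ell,\ell'.
\end{equation}
Then $\Lambda(\sum_\ell b_\ell)\lesssim\max_\ell\Lambda(b_\ell)+\lambda^{-1}$.
\end{lemma}
\begin{proof}
At least two of the $e_j$ satisfy $|e\cdot e_j|\ge\frac12$, say $e_1$ and
$e_2$. Call $\ell,\ell'$ distant if $|p_\ell-p_{\ell'}|\ge C'r$, where $C'$ is
a large constant. For distant indices and $x\in\supp b_\ell$,
$x'\in\supp b_{\ell'}$, we have $|e\cdot(x-x')|\le\frac15|x-x'|$. Hence
$|e_j^\perp\cdot(x-x')|\ge\frac14|x-x'|$ for $j=1,2$. Integrating
\eqref{eq:hessian} along the segment from $x'$ to $x$ gives
\[
 |\nabla_y(d(x,y)-d(x',y))|\gtrsim|x-x'|\ge\lambda^{-1/2}
 \qquad(y\in Y_j,\ j=1,2).
\]
All $y$ derivatives of this phase are $O(|x-x'|)$. So the kernels of
$S_1S_1^*$ and $S_2S_2^*$ are $O(\lambda^{-N})$ at $(x,x')$.

Fix $v_3$ with $\|v_3\|_2\le1$, so that $u=S_3v_3=O(\lambda^{1/2})$ pointwise.
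Let $T_\ell=S_1^{\,t}\,b_\ell u\,S_2$, where $S_1^{\,t}$ is the transpose.
Then $\|T_\ell\|\le\Lambda(b_\ell)$, and for distant indices the kernel bounds
give $\|T_\ell T_{\ell'}^*\|+\|T_\ell^*T_{\ell'}\|=O(\lambda^{-N})$. There are
$O(\lambda)$ indices, and only $O(1)$ of them fail to be distant from a given
one. The Cotlar--Stein lemma \cite[Chapter~VII, \S2]{Stein} now gives the
required bound for $\|\sum_\ell T_\ell\|$.
\end{proof}

\section{Curvature and the upper bounds}\label{sec:curvature}

\subsection{A trilinear estimate}
For unit vectors with $\omega_1+\omega_2+\omega_3=0$ and either choice of
sign, define
\begin{equation}\label{eq:Phi0}
 \Phi_0(x,s)=\sum_{j=1}^3s_j\,x\cdot\omega_j^\perp+H(x),\qquad
 H(x)=\pm\frac16\sum_{j=1}^3(x\cdot\omega_j)^3.
\end{equation}
Since $\omega_i\cdot\omega_j=-\frac12$ for $i\ne j$, we have
$\partial_{\omega_1}\partial_{\omega_2}\partial_{\omega_3}H=\pm\frac34$.

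\begin{lemma}\label{lem:trilinear}
For each $R\ge1$ there is $\eta_0>0$ with the following property. Suppose
that the phase $\Phi(x,s)=\sum_{j=1}^3\varphi_j(x,s_j)$ is within $\eta_0$ of
$\Phi_0$ in $C^3(\{|x|\le3,\ |s_j|\le R+1\})$. For $\mu\ge1$ and amplitudes
$a_j$ supported in $\{|x|\le2,\ |s_j|\le R\}$, put
\[
 E_jf(x)=\mu^{1/2}\int_\R e^{i\mu\varphi_j(x,s_j)}a_j(x,s_j)f(s_j)\dd s_j.
\]
Then
\begin{equation}\label{eq:trilinear}
 \left|\int E_1f_1\,E_2f_2\,E_3f_3\dd x\right|
 \lesssim\mu^{-1/6}\prod_{j=1}^3\|f_j\|_2.
\end{equation}
\end{lemma}
\begin{proof}
Assume $\|f_j\|_2=1$. In the linear coordinates
$x_1=x\cdot\omega_1^\perp$ and $x_2=x\cdot\omega_2^\perp$, the vector fields
$\partial_1,\partial_2,\partial_1-\partial_2$ are parallel to
$\omega_2,\omega_1,\omega_3$. Thus
\begin{equation}\label{eq:normal-form}
 \Phi_0=s_1x_1+s_2x_2-s_3(x_1+x_2)+H(x),\qquad
 \partial_1\partial_2(\partial_1-\partial_2)H\ne0,
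\end{equation}
and up to sign $H$ is a fixed homogeneous cubic. Put
\[
 G(x_1,s_3)=\mu^{1/2}\int e^{i\mu\varphi_3(x,s_3)}a_3(x,s_3)
 (E_1f_1\,E_2f_2)(x)\dd x_2.
\]
By \eqref{eq:hormander} with $k=2$, we have
$\|E_1f_1\,E_2f_2\|_2\lesssim1$. By \eqref{eq:hormander} with $k=1$ at fixed
$x_1$, it follows that $\|G\|_2\lesssim1$. The Cauchy--Schwarz inequality in
$s_3$ bounds the square of the left side of \eqref{eq:trilinear} by a constant
times
\begin{equation}\label{eq:square}
 \int\left|\int G\dd x_1\right|^2ds_3
 =\mu^3\int e^{i\mu[\Phi(x,s)-\Phi(x',s')]}a(x,s)\overline{a(x',s')}
 \prod_{j=1}^2f_j(s_j)\overline{f_j(s_j')}.
\end{equation}
Here $a=a_1a_2a_3$ and $s_3'=s_3$, and the integral is over
$x,x',s,s_1',s_2'$. Let $\zeta=(x-x',s_1-s_1',s_2-s_2')\in\R^4$,
$\chi_4(\zeta)=\prod_{i=1}^4\chi(\zeta_i)$, and $\delta=\mu^{-1/3}$. Insert
into \eqref{eq:square} the partition of unity
\[
 1=\chi_4(\zeta/\delta)
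 +\sum_{\tau=2\delta,4\delta,\ldots}[\chi_4(\zeta/\tau)-\chi_4(2\zeta/\tau)].
\]
Only scales $\tau\lesssim1$ contribute. We show that the first term is
$O(\delta)$ and that the term of scale $\tau$ is $O((\mu\tau)^{-1/2})$. The sum
is then $O(\mu^{-1/3})$, as required.

In the first term, write the last three factors of $\chi_4(\zeta/\delta)$ as
Fourier integrals. Each frequency $\xi\in\R^3$ merely multiplies $f_1$, $f_2$,
and $E_1f_1\,E_2f_2$ by unimodular functions. It therefore replaces $G$ by a
function $G_\xi$ with $\|G_\xi\|_2\lesssim1$. The term is bounded by a constant
times
\[
 \sup_\xi\iiint_{|x_1-x_1'|\le2\delta}
 |G_\xi(x_1,s_3)G_\xi(x_1',s_3)|\dd x_1\dd x_1'\dd s_3\lesssim\delta.
\]

In the term of scale $\tau$, write the two points as
$(x,s)\pm\frac\tau2(z,\sigma)$, with $\sigma_3=0$ and
$|(z,\sigma)|\approx1$. The term becomes
\begin{equation}\label{eq:piece}
 \mu^3\tau^4\int e^{i\mu\tau\Psi}\,a_\tau\,
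 F_1(s_1,\sigma_1)F_2(s_2,\sigma_2),\qquad
 \Psi=\int_{-1/2}^{1/2}(z,\sigma)\cdot
 \nabla\Phi\bigl((x,s)+t\tau(z,\sigma)\bigr)\dd t,
\end{equation}
where $F_j=f_j(s_j+\frac\tau2\sigma_j)\overline{f_j(s_j-\frac\tau2\sigma_j)}$
has $L^2$ norm $\tau^{-1/2}$. The phase $\Psi$ and the amplitude $a_\tau$ are
uniformly smooth, also as $\tau\to0$. We apply Lemma~\ref{lem:auxiliary} with
\[
 X=(s_1,\sigma_1),\qquad Y=(s_2,\sigma_2),\qquad
 \Theta=(x,z,s_3)\in\R^5,\qquad \nu=\mu\tau\ge1.
\]
It bounds \eqref{eq:piece} by
$C\mu^3\tau^4(\mu\tau)^{-7/2}\tau^{-1}=C(\mu\tau)^{-1/2}$.

It remains to check the hypothesis of that lemma. First let $\Phi=\Phi_0$, so
that $\Psi$ equals
\[
 \Psi_0=\sigma_1x_1+\sigma_2x_2+s_1z_1+s_2z_2-s_3(z_1+z_2)+Q,\qquad
 Q=z\cdot\nabla H(x)+\tfrac14\tau^2H(z).
\]
The derivatives of $\Psi_0$ in $s_1,\sigma_1,s_3,x_1,x_2,z_1,z_2$ are, in this
order,
\[
 z_1,\quad x_1,\quad -z_1-z_2,\quad \sigma_1+Q_{x_1},\quad
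 \sigma_2+Q_{x_2},\quad s_1-s_3+Q_{z_1},\quad s_2-s_3+Q_{z_2}.
\]
Their Jacobian with respect to $z_1,x_1,z_2,x_2,\sigma_2,s_3,s_2$ is
triangular, with diagonal entries $1,1,-1,Q_{x_1x_2},1,-1,1$. Hence
$|D|=|z\cdot\nabla\partial_1\partial_2H|$. If $\nabla_\Theta\Psi_0=0$, then
$z_2=-z_1$ and $(\sigma_1,\sigma_2)=-\nabla_xQ$. Moreover $z\ne0$, since $z=0$
would force $\sigma=0$. So $D\ne0$ by \eqref{eq:normal-form}. By compactness,
$|\nabla_\Theta\Psi_0|+|D|\ge c$ on $\supp a_\tau$, uniformly for
$0\le\tau\lesssim1$. For general $\Phi$, the formula for $\Psi$ shows that
$\Psi-\Psi_0=O(\eta_0)$ in $C^2$ there. The lower bound therefore persists if
$\eta_0$ is small.
\end{proof}

\subsection{Plane waves and Gaussian curvature}
Fix $p\in B_0$, and identify $T_pM$ with $\R^2$ by orthonormalizing the
coordinate frame. Let $\phi(\cdot,\theta)$ be the signed distance from the
geodesic through $p$ normal to $\omega(\theta)$, increasing in the direction
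$\omega(\theta)$. On $B(0,4)\times\T$ this function is smooth, uniformly in
$p$, and $C^3$-close to $(x-p)\cdot\omega(\theta)$. By a \emph{plane-wave
operator} we mean one of the form
\[
 Wf(x)=\lambda^{1/2}\int_\T e^{i\lambda\phi(x,\theta)}a(x,\theta)f(\theta)
 \dd\theta,
\]
where $a$ is an amplitude.

\begin{lemma}\label{lem:plane}
If $\|v\|_2\le1$, there are plane-wave operators $W_\xi$, with amplitudes
smooth uniformly in $\xi$, and functions with $\|f_\xi\|_2\lesssim1$, such
that
\[
 S_jv=\int_{\R^2}(1+|\xi|)^{-3}\,W_\xi f_\xi\dd\xi+O(\lambda^{-1/2})
 \qquad\text{pointwise on }B_0.
\]
\end{lemma}
\begin{proof}
For $(x,y)\in2B_0\times Y_j$, the function
$\theta\mapsto\phi(x,\theta)-\phi(y,\theta)$ is $C^3$-close to
$(x-y)\cdot\omega(\theta)$. So it has a unique maximum point $\theta_*(x,y)$,
which is nondegenerate, and no other critical point within distance one of
$\theta_*$. The maximum is at most $d(x,y)$, since $|\nabla\phi|_g=1$. It
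equals $d(x,y)$, because we can choose $\theta$ with
$\nabla_x\phi(x,\theta)=\nabla_xd(x,y)$ and the gradient lines of $\phi$ are
unit-speed geodesics. Stationary phase in $\theta$ gives
\[
 \lambda^{1/2}\int e^{i\lambda[\phi(x,\theta)-\phi(y,\theta)]}
 \chi(2(\theta-\theta_*))\dd\theta
 =c(x,y)e^{i\lambda d(x,y)}+O(\lambda^{-1}),
\]
where $c$ is uniformly smooth and $|c|\approx1$. Multiply by
$\lambda^{1/2}A_jv(y)/c$ and integrate over $Y_j$. By Fourier inversion in $y$,
\[
 c^{-1}A_j\,\chi(2(\theta-\theta_*))
 =\int_{\R^2}(1+|\xi|)^{-3}e^{iy\cdot\xi}a_\xi(x,\theta)\dd\xi
\]
with uniformly smooth $a_\xi$. This yields the formula, with
$f_\xi(\theta)=\lambda^{1/2}\int_{Y_j}e^{-i\lambda\phi(y,\theta)}
e^{iy\cdot\xi}v(y)\dd y$. Since $|\partial_\theta\nabla_y\phi|\approx1$,
\eqref{eq:hormander} gives $\|f_\xi\|_2\lesssim1$.
\end{proof}

In the next two lemmas the curvature is nearly constant on a small ball.
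Precisely, we assume that
\begin{equation}\label{eq:nearly-constant}
 0<\rho\le\eta,\qquad K(p)=\pm\kappa\ne0,\qquad
 |\partial^jK|\le C_j\eta\kappa\rho^{-j}\quad\text{on }B(p,10\rho)
 \quad(j\ge1),
\end{equation}
where $\kappa>0$ and $\eta$ is sufficiently small in terms of the $C_j$ and the
fixed data. Put $\varepsilon=\kappa\rho^2$, so that
$\varepsilon\lesssim\eta^2$. The bounds implicit in $O_\infty$ will not depend
on $\eta$.

\begin{lemma}\label{lem:phase}
Under \eqref{eq:nearly-constant}, for $|x|\le3$ and $\omega=\omega(\theta)$,
\[
 \rho^{-1}\phi(\exp_p(\rho x),\theta)
 =x\cdot\omega\mp\frac\varepsilon6(x\cdot\omega)(x\cdot\omega^\perp)^2
 +O_\infty(\eta\varepsilon).
\]
\end{lemma}
\begin{proof}
The variables $x$ are normal coordinates for $\rho^{-2}g$. On $|x|\le5$ this
metric has curvature $\widetilde K=\pm\varepsilon+O_\infty(\eta\varepsilon)$
and a uniformly smooth volume density $J$. By Gauss's lemma and the Jacobi
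equation along rays,
\begin{equation}\label{eq:jacobi}
 \rho^{-2}g=|dx|^2+\frac{J^2-1}{|x|^2}(x_1dx_2-x_2dx_1)^2,\qquad
 \frac{J-1}{|x|^2}=-\int_0^1t(1-t)(\widetilde KJ)(tx)\dd t.
\end{equation}
The second formula gives $J=1+O_\infty(\varepsilon)$, and then shows that both
of its sides equal $\mp\varepsilon/6+O_\infty(\eta\varepsilon)$. Thus
\[
 \rho^{-2}g=|dx|^2+\varepsilon q,\qquad
 q=\mp\tfrac13(x_1dx_2-x_2dx_1)^2+O_\infty(\eta).
\]
For $0\le t\le\varepsilon$, let $\phi_t$ be the signed distance from the line
$x\cdot\omega=0$ in the metric $|dx|^2+tq$. It is uniformly smooth in
$(t,x,\theta)$, since geodesics depend smoothly on parameters. Also
$\phi_0=x\cdot\omega$, and $\phi_\varepsilon$ is the function in the lemma.
Differentiating the eikonal equation at $t=0$, we find that
$\dot\phi=\partial_t\phi_t|_{t=0}$ vanishes on the line and solves
\[
 2\,\omega\cdot\nabla\dot\phi=q(\omega,\omega)
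 =\mp\tfrac13(x\cdot\omega^\perp)^2+O_\infty(\eta).
\]
Integrate in the direction $\omega$, and use
$\phi_\varepsilon=\phi_0+\varepsilon\dot\phi+O_\infty(\varepsilon^2)$.
\end{proof}

\begin{lemma}\label{lem:ball}
Under \eqref{eq:nearly-constant}, every bump $b$ on $B(p,\rho)$ satisfies
$\Lambda(b)\lesssim(\lambda\kappa)^{-1/6}$.
\end{lemma}
\begin{proof}
Put $\mu=\lambda\rho\varepsilon$. The desired bound is $\rho^{1/2}\mu^{-1/6}$,
so by Lemma~\ref{lem:L4} we may assume $\mu\ge1$. Apply Lemma~\ref{lem:plane}
to the three factors in turn. The errors contribute $O(\lambda^{-1/2})$, since
the other two factors are bounded in $L^2(B_0)$. This is acceptable because
$\kappa\lesssim1$. It remains to estimate $\int b\prod_jW_jf_j\dd x$ for
plane-wave operators $W_j$ and $\|f_j\|_2\le1$.

Divide $\T$ into equal arcs of length between $\varepsilon/2$ and
$\varepsilon$. Consider the contribution of $\theta\in I_j$ in the $j$th
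factor, for three arcs $I_1,I_2,I_3$. Choose $\theta_j$ within
$O(\varepsilon)$ of $I_j$, and put $\omega_j=\omega(\theta_j)$. Write the
spatial variable as $\exp_p(\rho x)$ and the $j$th angle as
$\theta_j+\varepsilon s_j$. The contribution becomes
\begin{equation}\label{eq:sector}
 \rho^{1/2}\int e^{i\lambda\rho\,x\cdot(\omega_1+\omega_2+\omega_3)}
 \prod_{j=1}^3E_j\widetilde f_j\dd x,\qquad
 \widetilde f_j(s_j)=\varepsilon^{1/2}(\mathbf1_{I_j}f_j)
 (\theta_j+\varepsilon s_j).
\end{equation}
Here $\|\widetilde f_j\|_2=\|f_j\|_{L^2(I_j)}$, and $E_j$ has the form in
Lemma~\ref{lem:trilinear}, with $b$ and the Jacobian absorbed in the
amplitudes. By Lemma~\ref{lem:phase}, its phase is
\begin{equation}\label{eq:sector-phase}
 \varphi_j(x,s_j)=s_j\,x\cdot\omega_j^\perp
 \mp\tfrac16(x\cdot\omega_j)(x\cdot\omega_j^\perp)^2+O_\infty(\eta).
\end{equation}

First take $\theta_j$ to be the midpoint of $I_j$, and let
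$L=|\omega_1+\omega_2+\omega_3|/\varepsilon$. If $L$ exceeds a large absolute
constant, the total phase has $x$ gradient at least $\mu L/2$, while its higher
derivatives are $O(\mu)$. Three integrations by parts in $x$ bound
\eqref{eq:sector} by
$C\rho^{1/2}\mu^{3/2}(\mu L)^{-3}\prod_j\|\widetilde f_j\|_2$.

Otherwise, use \eqref{eq:resonance} to move the $\theta_j$ by $O(\varepsilon)$
so that $\omega_1+\omega_2+\omega_3=0$. The $s_j$ then stay in an interval
$[-R,R]$ with $R$ absolute. Since
$(x\cdot\omega_j^\perp)^2=|x|^2-(x\cdot\omega_j)^2$, the cubic terms in
\eqref{eq:sector-phase} add up to the polynomial $H$ of \eqref{eq:Phi0}. So
$\sum_j\varphi_j=\Phi_0+O_\infty(\eta)$, and Lemma~\ref{lem:trilinear} applies
if $\eta$ is small.

In both cases the contribution is at most
\[
 C\rho^{1/2}\mu^{-1/6}(1+L)^{-3}\prod_{j=1}^3\|f_j\|_{L^2(I_j)}
 \le C\rho^{1/2}\mu^{-1/6}(1+L)^{-3}
 \bigl(\|f_1\|_{L^2(I_1)}^2+\|f_2\|_{L^2(I_2)}^2\bigr).
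\]
By \eqref{eq:resonance}, for $t\ge1$ a given arc belongs to $O(t^2)$ triples
with $L\le t$. The sum over all triples is therefore
$O(\rho^{1/2}\mu^{-1/6})$.
\end{proof}

\subsection{Curvature vanishing to finite order}
As in van der Corput's lemma, the next statement makes no assumption on
derivatives of order less than $k$, and the bound does not involve the size of
the ball.

\begin{lemma}\label{lem:finite}
Let $k\ge0$, $\kappa>0$, and $0<\rho\le1$. Suppose that on $B(p,2\rho)$,
\begin{equation}\label{eq:type}
 |\partial^kK|\ge\kappa,\qquad
 |\partial^jK|\le C_j\kappa\rho^{k-j}\quad(j>k).
\end{equation}
Then every bump $b$ on $B(p,\rho)$ satisfies
$\Lambda(b)\lesssim(\lambda\kappa)^{-1/(2k+6)}$, uniformly in $p,\rho,\kappa$.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. Cut $b$ into $O(\eta^{-2})$ bumps on balls of radius
$\eta\rho$ centered in $\supp b$. For each piece, increase $\kappa$ to the
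value of $|\partial^kK|$ at its center. After renaming, we may assume that
\begin{equation}\label{eq:normalized}
 \rho\le\eta,\qquad|\partial^kK(p)|=\kappa,\qquad
 |\partial^jK|\le C_j\eta\kappa\rho^{k-j}\quad\text{on }B(p,10\rho)\quad(j>k).
\end{equation}
For $k=0$ this is \eqref{eq:nearly-constant}, and Lemma~\ref{lem:ball} applies.

Let $k\ge1$, and assume the lemma for $k-1$. Put
$\delta=(\lambda\kappa)^{-1/(k+3)}$. We must show that
$\Lambda(b)\lesssim\delta^{1/2}$. By Lemma~\ref{lem:L4} we may assume
$\delta<\rho$. Note also that $\delta\gtrsim\lambda^{-1/4}$, since
$\kappa\lesssim1$. By \eqref{eq:normalized}, there is a multi-index $\beta$ of
length $k-1$ such that $h=\kappa^{-1}\partial^\beta K$ satisfies, for small
$\eta$,
\begin{equation}\label{eq:h}
 1\le|\nabla h(p)|\le\sqrt2,\qquad
 |\nabla h-\nabla h(p)|\le\tfrac1{10}\quad\text{on }B(p,10\rho).
\end{equation}
Moreover, $|\partial^jK|\lesssim\kappa\rho^{k-j}$ on $B(p,10\rho)$ for all
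$j\ge k$. Consequently, if $t\le\rho$ and $|h|\ge t$ on a ball
$B(p',2t)\subset B(p,10\rho)$, then \eqref{eq:type} holds there with
$(k-1,t,\kappa t)$ in place of $(k,\rho,\kappa)$. By induction, every bump
$b'$ on $B(p',t)$ satisfies
\begin{equation}\label{eq:induction}
 \Lambda(b')\lesssim(\lambda\kappa t)^{-1/(2k+4)}
 =\delta^{1/2}(\delta/t)^{1/(2k+4)}.
\end{equation}

If $|h(p)|\ge5\rho$, we apply \eqref{eq:induction} with $t=\rho$ and are done.
Otherwise $|h|\le7\rho$ on $\supp b$. We then have $b=\sum_rb_r$, summed over
$r=\delta,2\delta,4\delta,\ldots$ with $r\le14\rho$, where
\[
 b_\delta=b\,\chi(h/\delta),\qquad
 b_r=b\,[\chi(h/r)-\chi(2h/r)]\quad(r>\delta).
\]
Since $|\partial^\alpha b_r|\lesssim r^{-|\alpha|}$, we can cut $b_r$ into
bumps on balls $B(p_\ell,r/16)$ of bounded overlap with $p_\ell\in\supp b_r$.
If $r>\delta$, then $|h|\ge r/4$ on $B(p_\ell,r/8)$, so each bump satisfies
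\eqref{eq:induction} with $t=r/16$. If $r=\delta$, Lemma~\ref{lem:L4} gives the
same bound. Finally, $|h(p_\ell)|\le2r$, so \eqref{eq:h} implies
\eqref{eq:curve} with $e=\nabla h(p)/|\nabla h(p)|$. Lemma~\ref{lem:sum} yields
\[
 \Lambda(b)\lesssim\sum_r
 \bigl(\delta^{1/2}(\delta/r)^{1/(2k+4)}+\lambda^{-1}\bigr)
 \lesssim\delta^{1/2}+\lambda^{-1}\log\lambda\lesssim\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By Section~\ref{sec:sogge}, it suffices to bound $\Lambda(w)$ for $w$ supported
near a point $p_0$ of the original support. Part (i) follows from
Lemma~\ref{lem:L4}.

Under the hypothesis of (iii), $K$ vanishes at $p_0$ to some order $k\le m$.
This order is the same for covariant and coordinate derivatives. So
\eqref{eq:type} holds on a small fixed ball about $p_0$, with fixed $\kappa$.
Lemma~\ref{lem:finite} gives
$\Lambda(w)\lesssim\lambda^{-1/(2k+6)}\le\lambda^{-1/(2m+6)}$.

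For (ii), fix $t>0$. The weight $w[1-\chi(K/t)]$ is supported where $K\ne0$, so
a finite partition of unity and Lemma~\ref{lem:finite} with $k=0$ apply to it.
Using Lemma~\ref{lem:L4} for the rest, we obtain
\[
 \Lambda(w)\le C_t\lambda^{-1/6}+C\|w\chi(K/t)\|_4,
\]
with $C$ independent of $t$. By hypothesis and dominated convergence, the last
norm tends to zero as $t\to0$. Hence $\Lambda(w)\to0$ as $\lambda\to\infty$.
\end{proof}

\begin{remark}\label{rem:C2}
For weights supported in a fixed compact subset of $U\cap\{K\ne0\}$, the same
lemmas give $|\mathcal I|\lesssim\lambda^{-1/6}\|w\|_{C^2}$. To see this,
localize so that $K\ne0$ on $3B_0$ and $\supp w\subset\frac12B_0$, and let
$\|w\|_{C^2}=1$. Let $w_r$ be the convolution of $w$ with an even mollifier at
scale $r$. Here $r$ runs over dyadic scales from $r_*\in[\lambda^{-1/2},
2\lambda^{-1/2})$ up to a small fixed number. Since
$w-w_{r_*}=O(\lambda^{-1})$ and $u_1=O(\lambda^{1/2})$ on $B_0$, we may replace
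$w$ by $w_{r_*}$. The nonstationary terms of Section~\ref{sec:sogge} remain
negligible for this weight. Each function $r^{-2}(w_r-w_{2r})$ is a sum of
$O(r^{-1})$ horizontal rows of bumps on balls of radius $r$. So
Lemmas~\ref{lem:sum} and~\ref{lem:finite} give
$\Lambda(w_r-w_{2r})\lesssim r\lambda^{-1/6}$, which is summable over $r$. At
the largest scale $w_r$ is uniformly smooth, and Lemma~\ref{lem:finite} applies
to it directly.
\end{remark}

\end{document}
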